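\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\bl}{\mathbf l}
\newcommand{\bv}{\mathbf v}
\newcommand{\sC}{\mathsf C}
\newcommand{\sJ}{\mathsf J}

\title{Diffusive stability at degenerate Turing points, and the onset of stable patterns in the Brusselator for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for spectral and diffusive stability of small periodic patterns near a Turing instability on the line, with no nondegeneracy assumption on the nonlinearity. The Landau coefficient may vanish to any order, and a Hopf instability may occur at the same parameter value. It follows that a supercritical Turing bifurcation of any order produces stable patterns. For the Brusselator we find all parameter values at which stable rolls bifurcate, and the stable band at each of them. For the parameters studied by Sukhtayev, Zumbrun, Jung and Venkatraman, a sharp Liouville theorem also removes the assumption of small amplitude.
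\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Turing \cite{T} showed that diffusion can destabilize a uniform chemical equilibrium and create periodic patterns. These patterns occupy a band of wave numbers, and one would like to know which of them are stable. Eckhaus \cite{E} gave a formal answer based on the Ginzburg--Landau equation, and Mielke and Schneider \cite{M1,M2,S} proved it for the Swift--Hohenberg equation. Sukhtayev, Zumbrun, Jung and Venkatraman \cite{SZJV} proved it for the Brusselator
\begin{equation}\label{bruss}
\begin{aligned}
\partial_tu_1&=D_1\partial_x^2u_1+a-(\beta+1)u_1+u_1^2u_2,\\
\partial_tu_2&=D_2\partial_x^2u_2+\beta u_1-u_1^2u_2
\end{aligned}
\end{equation}
with $a=2$, $D_1=4$, $D_2=16$. Wheeler and Zumbrun \cite{WZ} extended this to general systems, including convective ones.

These theorems require the cubic (Landau) coefficient to be negative and the Turing mode to be the only neutral one. They concern solutions assumed to be small, and \cite{SZJV,WZ} leave undecided a layer of wave numbers around the Eckhaus boundary.

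In this paper we remove the two requirements for reaction diffusion systems, and decide every wave number. We then evaluate the resulting criterion for \eqref{bruss} at all values of $a,D_1,D_2$. At the degenerate values the answer differs qualitatively from that of Eckhaus. Finally, for the parameters of \cite{SZJV}, we show that smallness need not be assumed.

\subsection{Turing instability and the Landau coefficient}
Consider
\begin{equation}\label{rd}
u_t=D(p)u_{xx}+f(u,p),\qquad x\in\R,\quad u\in\R^n,
\end{equation}
where $p$ is a vector of parameters near $0$. We assume that $D$ and $f$ are smooth, that $f(0,p)=0$, and that the eigenvalues of $D$ have positive real part. Let $S(k,p)=-k^2D(p)+f_u(0,p)$. Our hypotheses involve only this symbol. For some $k_0>0$:
\begin{itemize}
\item[(T1)] Zero is a simple eigenvalue of $S(k_0,0)$. Its continuation $\Lambda(k,p)$ satisfies $\Lambda_k=0$ and $\Lambda_{kk}=-2d<0$ at $(k_0,0)$.
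\item[(T2)] All other eigenvalues of $S(k,0)$, $k\ge0$, have negative real part, with one possible exception. In the \emph{Turing--Hopf case}, $S(0,0)$ has a pair of simple eigenvalues $\pm i\Omega\ne0$, whose common real part has negative second $k$-derivative at $k=0$.
\end{itemize}

\begin{remark}\label{two}
Let $n=2$, with $D$ positive and diagonal. Then (T1)--(T2) hold whenever $u=0$ is spectrally stable and $\det S(k_0,0)=0$. Indeed, $\det S$ is then a quadratic polynomial in $k^2$ that is nonnegative on $[0,\infty)$ and vanishes at $k_0^2$, so it equals $\det D\,(k^2-k_0^2)^2$. Also $\operatorname{tr}S=\operatorname{tr}f_u-k^2\operatorname{tr}D$ with $\operatorname{tr}f_u\le0$. Both hypotheses follow. If instead $u=0$ is spectrally unstable, then so are all small patterns with wave number near $k_0$, by continuity of isolated Bloch eigenvalues. So in Turing's two-component setting our criterion leaves no case open.
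\end{remark}

Weakly nonlinear theory replaces \eqref{rd}, after normalization, by $A_t=dA_{xx}+\mu A+L|A|^2A$. If $L<0$, it predicts stability for $3d(k-k_0)^2<\mu$. It makes no prediction if $L=0$.

\subsection{The Brusselator model}
Let $a,\beta,D_1,D_2>0$, and set
\[
\tau=D_1/D_2,\qquad z=a\sqrt\tau,\qquad k_0^2=z/D_1,\qquad \beta_T=(1+z)^2,\qquad \beta_H=1+a^2 .
\]
The symbol of \eqref{bruss} at the equilibrium $(a,\beta/a)$ has trace $\beta-\beta_H-k^2(D_1+D_2)$ and determinant $D_1D_2(k^2-k_0^2)^2-D_2(\beta-\beta_T)k^2$. So the equilibrium is spectrally stable exactly when $\beta\le\min(\beta_T,\beta_H)$. The parameters of \cite{SZJV} give $z=1$, $\beta_T=4$ and $\beta_H=5$.

Our answer is expressed through
\begin{equation}\label{LX}
L=\frac{(z+1)(z+2)(8z^2-21z+4)}{9z^2},\qquad
X=\frac{2(z+2)(4z^4-13z^3-32z^2-6z+4)}{z(5z^2+10z+4)} .
\end{equation}
The Landau coefficient $L$ is negative exactly between
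\[
z_-=\tfrac1{16}(21-\sqrt{313})\approx0.2068\quad\text{and}\quad z_+=\tfrac1{16}(21+\sqrt{313})\approx2.4182 .
\]
Also
\begin{equation}\label{Pi}
L-X=\frac{(z+2)\,\Pi(z)}{9z^2(5z^2+10z+4)},\qquad \Pi=-32z^5+249z^4+393z^3-94z^2-100z+16 .
\end{equation}
The signs of $\Pi$ at $0,\frac15,\frac12,3,\infty$ are $+,-,+,+,-$. By Descartes' rule, $\Pi$ has exactly one root $z_H\approx0.467257$ in $[\frac15,3]$. It lies in $(z_-,z_+)$, and $\Pi$ changes there from negative to positive.

A \emph{roll} is a positive, nonconstant, periodic steady state of \eqref{bruss} for which $u_1$ has exactly one local maximum per minimal period $2\pi/k$. We set $\kappa=k/k_0-1$, and write $\sqrt\rho$ for the modulus of the first Fourier coefficient of $u_1/a$. We say that \emph{stable rolls bifurcate at} $\beta_*>0$ if some sequence of spectrally stable rolls, with $\beta\to\beta_*$, converges uniformly to $(a,\beta_*/a)$.

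\subsection{Spectral and diffusive stability}
Let $\bar u(kx)$ be a steady state, with $\bar u$ of period $2\pi$. The spectrum of its linearization on the line is the union of the spectra of the Bloch operators
\begin{equation}\label{bloch}
B(\sigma)=D(k\partial_\xi+i\sigma)^2+f_u(\bar u,p):H^2_{per}\to L^2_{per},\qquad |\sigma|\le k/2 .
\end{equation}
The state is \emph{spectrally stable} if this union lies in $\{\Re\lambda\le0\}$. It is \emph{diffusively stable} if $\Re\Sp B(\sigma)\le-\vartheta\sigma^2$ for some $\vartheta>0$, and the only eigenvalue of $B(0)$ on the imaginary axis is an algebraically simple zero. Diffusive stability is the spectral hypothesis of the nonlinear stability theorems in \cite{S,JNRZ,SSSU}.

\subsection{Main results}
We call $(\rho,k,p)=(0,k_0,0)$ the \emph{base point}. In Section \ref{s:LS} we construct a smooth bifurcation function $g(\rho,k,p)$, with $g=g_k=0$ and $g_{kk}<0$ at the base point. The small nonconstant steady states of period $2\pi/k$ correspond, up to translation, to the zeros of $g$ with $\rho>0$. We call them \emph{small patterns}. In the Turing--Hopf case, $H(\rho,k,p)$ denotes twice the real part of the eigenvalue of $B(0)$ near $i\Omega$.

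\begin{theorem}[Stability]\label{main}
Assume {\rm(T1)--(T2)}. There are smooth functions $\delta=-\frac12g_{kk}+O(\rho)$ and $\eta$, defined in \eqref{deltaeta}, with the following property. Set
\begin{equation}\label{E}
E=-2\rho\,\delta\,g_\rho-g_k\,(g_k+\rho\,\eta).
\end{equation}
Throughout a fixed neighborhood of the base point, a small pattern is spectrally stable if and only if
\begin{equation}\label{crit}
g_\rho\le0,\qquad E\ge0,\qquad\text{and, in the Turing--Hopf case,}\quad H\le0 .
\end{equation}
It is diffusively stable if and only if all these inequalities are strict.
\end{theorem}

The proof is in Section \ref{s:stab}. It yields an exchange of stability principle that holds at every order of degeneracy.

\begin{theorem}[Exchange of stability]\label{exchange}
Assume {\rm(T1)--(T2)} with no Hopf pair. Let $p=\mu$ be scalar, with $\Lambda_\mu(k_0,0)>0$. There is a smooth curve $\rho\mapsto(k(\rho),\mu(\rho))$ of small patterns, issuing from the base point, on which spectral stability is equivalent to $\mu'(\rho)\ge0$ and diffusive stability to $\mu'(\rho)>0$.

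Suppose in addition that there are no small patterns for $\mu\le0$. Then there is a spectrally stable pattern for every small $\mu>0$, with amplitude tending to $0$ as $\mu\to0$. It is diffusively stable for almost every small $\mu>0$, and for every small $\mu>0$ if $D$ and $f$ are analytic.
\end{theorem}

The proof is in Section \ref{s:exchange}. Our third result classifies the onset of stable rolls in the Brusselator.

\begin{theorem}[The Brusselator for all parameters]\label{diagram}
Fix $a,D_1,D_2>0$. Stable rolls bifurcate at $\beta_*$ if and only if $\beta_*=\beta_T$ and one of the following holds:
\[
{\rm(I)}\ \ \beta_T<\beta_H\ \text{ and }\ z_-\le z\le z_+;\qquad\qquad
{\rm(II)}\ \ \beta_T=\beta_H\ \text{ and }\ z_H\le z\le z_+ .
\]
In these cases the small rolls with $\beta$ near $\beta_T$ are parametrized, up to translation, by $(\rho,\kappa)$. Such a roll is spectrally stable if and only if $\kappa_-(\rho)\le\kappa\le\kappa_+(\rho)$, and diffusively stable if and only if both inequalities are strict. The edges of the band are as follows.
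\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\text{case}&\kappa_\pm(\rho)\\\hline
{\rm(I)},\ z_-<z<z_+&\pm\sqrt{-L\rho/8}+O(\rho)\\
{\rm(II)},\ z_H<z<z_+&\pm\sqrt{\min\{-L/8,\,(L-X)/4\}\,\rho}+O(\rho)\\
{\rm(I)},\ z=z_-&t_\pm\rho+O(\rho^2),\quad t_-\approx-5.48,\quad t_+\approx-1.87\\
{\rm(I)}\text{ or }{\rm(II)},\ z=z_+&t_\pm\rho+O(\rho^2),\quad t_-\approx-4.71,\quad t_+\approx3.81\\
{\rm(II)},\ z=z_H&t_\pm\rho+O(\rho^2),\quad t_-\approx-6.17,\quad t_+\approx-0.81
\end{array}
\]
\end{theorem}

\begin{corollary}\label{below}
Let $\beta_T<\beta_H$ and $z=z_-$. The branch with $k=k_0$ bifurcates supercritically but is unstable. There are arbitrarily small diffusively stable rolls at $\beta=\beta_T$, and also with $\beta<\beta_T$. For $z$ slightly larger than $z_-$, diffusively stable rolls still exist for some $\beta<\beta_T$, although $L<0$.
\end{corollary}

Both statements are proved in Section \ref{s:diagram}. Our last result makes no assumption on the amplitude or the period.

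\begin{theorem}[Rolls of arbitrary amplitude]\label{global}
{\rm(a)} If $0<\beta\le4z$, the only bounded steady state of \eqref{bruss} on $\R$ is the constant one. For $z=1$ this is the whole range $\beta\le\beta_T$.

{\rm(b)} Let $z=1$ and $\beta_H>4$, as in \cite{SZJV}. Let $\beta=4+\eps^2$ with $\eps>0$ small, and for any $k>0$ define $\omega$ by $k/k_0-k_0/k=4\eps\omega$. A roll with wave number $k$ exists if and only if $|\omega|<\frac14$, and it is unique up to translation. It is spectrally stable if and only if $\omega_-(\eps)\le\omega\le\omega_+(\eps)$, and diffusively stable if and only if both inequalities are strict, where
\[
\omega_\pm(\eps)=\pm\frac1{4\sqrt3}-\frac{13}{648}\,\eps+O(\eps^2).
\]
\end{theorem}

Part (a) is proved in Section \ref{s:liouville} and part (b) in Section \ref{s:z1}. The variable $\omega$ is that of \cite{SZJV}. Of the two values excluded from their stability theorem, $-1/(4\sqrt3)$ is thus stable and $1/(4\sqrt3)$ is unstable.

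\subsection{Discussion and open problems}
The reduction to a $2\times2$ matrix, and the use of its determinant, are due to Mielke \cite{M1,M2}, who obtained an exact criterion for the Swift--Hohenberg equation. For systems the two critical eigenvalues need not be real, and \cite{SZJV} therefore estimates them in several scaling regimes. We work instead with their sum and product. These are real and smooth even where the eigenvalues collide, so no scaling is needed. This is why the argument is insensitive to degeneracy. Differentiating the profile in $k$ to obtain sideband information is a standard device; see \cite{DSSS}. Sideband expansions at nondegenerate Turing points also appear in \cite{YRS}.

The case $L=0$ was analyzed at the level of amplitude equations by Eckhaus and Iooss \cite{EI}, who found that stable wave numbers can be strongly selected or absent altogether; see also \cite{DE,KK}. Theorem \ref{main} turns this type of analysis into a statement about the underlying system. Theorem \ref{exchange} shows that stable patterns can be absent only if some small patterns exist at or below threshold.

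For the Brusselator, the coefficient $L$ is classical; see \cite{PP}. Villar-Sep\'ulveda and Champneys \cite{VC} studied the points $z_\pm$ and the quintic coefficient at $k=k_0$, in connection with localized states. Corollary \ref{below} shows that this coefficient does not decide stability on the line. Cubic amplitude equations at the Turing--Hopf point go back to \cite{Ki,DLDB}. Nonexistence results for steady states, and a priori bounds of the kind used in Section \ref{s:liouville}, are found in \cite{PW}. We have not found the threshold $4z$ in the literature.

We do not determine the stable set at finite distance from onset; for singular limits, see \cite{KEW,JDKV}. Nor do we treat steady states with several maxima per period, or nonlinear stability on the edges of the band. The latter is known for the Ginzburg--Landau equation \cite{GSWZ}.

Decimals below are rounded values of explicit algebraic numbers. The proofs use them only to determine signs, and in each case the margin is far larger than the rounding error.

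\section{Existence of periodic solutions}

\subsection{The Lyapunov--Schmidt reduction}\label{s:LS}
Write $w=\sum_j\hat w_je^{ij\xi}$. Let $e$ and $e^*$ be real right and left null vectors of $S(k_0,0)$, with $e^*e=1$. Choose a real row vector $\bl$ and a real column vector $\bv$ such that
\[
\nu_0^{-1}:=(\bl e)(e^*\bv)>0 .
\]
For example, one may take $\bl=e^*$ and $\bv=e$. We allow $\bv$ to depend smoothly on $p$. Define
\[
\sC w=(\bl\hat w_1,\bl\hat w_{-1}),\qquad \sJ(h_1,h_2)=(h_1e^{i\xi}+h_2e^{-i\xi})\bv .
\]

For $(\lambda,q,p)$ near $(0,k_0,0)$, the linear system
\[
(S(q,p)-\lambda)w=m\bv,\qquad \bl w=1
\]
has a unique solution $(w,m)\in\C^n\times\C$. To see this, take the homogeneous system at $(0,k_0,0)$. Applying $e^*$ gives $m=0$, and then $\bl w=0$ gives $w=0$. Applying the left eigenvector for $\Lambda(q,p)$ to the inhomogeneous system gives
\begin{equation}\label{m}
m(\lambda,q,p)=\nu(\lambda,q,p)\,\big(\Lambda(q,p)-\lambda\big),\qquad \nu(0,k_0,0)=\nu_0>0,
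\end{equation}
with $\nu$ smooth. For $j\ne\pm1$, the matrix $S(jk_0,0)$ is invertible, and its inverse is $O(j^{-2})$ for large $j$. Therefore, with $B_0=k_0^2D\partial_\xi^2+f_u(0,0)$,
\begin{equation}\label{iso}
(w,h)\mapsto(B_0w-\sJ h,\ \sC w)\quad\text{is an isomorphism }\ H^2_{per}\times\C^2\to L^2_{per}\times\C^2 .
\end{equation}

\begin{proposition}\label{exist}
For real $(A,k,p)$ near $(0,k_0,0)$ there are a real even function $U(\xi;A,k,p)$ and a real function $g(\rho,k,p)$, both smooth, such that, with $\rho=A^2$,
\begin{equation}\label{LS}
k^2DU_{\xi\xi}+f(U,p)=Ag\,\sJ(1,1),\qquad \sC U=(A,A).
\end{equation}
Moreover $U(\xi;-A)=U(\xi+\pi;A)$ and $g(0,k,p)=m(0,k,p)$. The small nonconstant steady states of period $2\pi/k$ are exactly the translates of $U(kx)$ with $A>0$ and $g=0$.
\end{proposition}

\begin{proof}
Consider $k^2DU_{\xi\xi}+f(U,p)=\sJ(G,\bar G)$ and $\bl\hat U_1=A$, for real-valued $U$ and $G\in\C$. By \eqref{iso} and the implicit function theorem, there is a unique small solution. Since $(U(-\xi),\bar G)$ is also a solution, $U$ is even and $G$ is real. The shift $\xi\mapsto\xi+\pi$ gives the stated symmetry and shows that $G$ is odd in $A$. By Whitney's theorem on smooth even functions \cite{W}, $G=Ag(A^2,k,p)$ with $g$ smooth. Differentiating at $A=0$ gives $g(0,k,p)=m(0,k,p)$.

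A periodic steady state that is small in $L^\infty$ is small in $H^2_{per}$, by the equation. After a translation, $\bl\hat U_1=A\ge0$, and uniqueness applies with $G=0$. If $A=0$, uniqueness gives $U=0$.
\end{proof}

By \eqref{m} and (T1), we have $g=g_k=0$ and $g_{kk}=-2\nu_0d<0$ at the base point.

\subsection{Periodic solutions of the Brusselator}\label{s:coeff}
Assume $\beta_T\le\beta_H$, or equivalently $\tau\le z/(z+2)$. By Remark \ref{two}, (T1)--(T2) hold at $\beta=\beta_T$. Set
\[
c=1+z,\qquad\gamma=z^{-1}-z,\qquad y=\tfrac49\gamma,\qquad \mu=(\beta-\beta_T)/z,
\]
and substitute $u_1=a(1+u)$ and $u_2=\big(\beta+z(r-cu)\big)/a$. Measure length in units of $1/k_0$ and time in units of $1/z$, so that now $k=1+\kappa$. The first equation of \eqref{bruss}, and the sum of the two equations, become
\begin{equation}\label{norm}
\begin{aligned}
u_t&=u_{xx}+u+r+F,\qquad F=\mu u+(\gamma+\mu)u^2-cu^3+(2u+u^2)r,\\
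(z-\tau c)u_t+\tau r_t&=r_{xx}-u_{xx}-u .
\end{aligned}
\end{equation}

Let $\bl$ select the component $u$, and let $\bv$ be the direction that forces only the first line of \eqref{norm}. Then $w=(1,s)$ and $m=\mu-\Delta$, where
\begin{equation}\label{sDelta}
s(\lambda,q)=\frac{q^2-1-(z-\tau c)\lambda}{q^2+\tau\lambda},\qquad \Delta(\lambda,q)=\lambda+q^2-1-s(\lambda,q).
\end{equation}
This choice is admissible: the system for $(w,m)$ is uniquely solvable, and $\nu_0=\Delta_\lambda(0,1)=c(1-\tau)>0$. Put $\chi(q)=\Delta(0,q)=(q-1/q)^2$. In Fourier coefficients, \eqref{LS} reads
\begin{equation}\label{modes}
\begin{gathered}
\hat u_0=0,\qquad \hat u_1=A,\qquad \hat r_j=\big(1-(jk)^{-2}\big)\hat u_j\quad(j\ge1),\\
\hat r_0=-\hat F_0,\qquad Ag=\hat F_1-\chi(k)A,\qquad \chi(jk)\hat u_j=\hat F_j\quad(j\ge2).
\end{gathered}
\end{equation}
In particular, $g(0,k,\mu)=\mu-\chi(k)$. We solve \eqref{modes} order by order in $A$, noting that $\hat u_j=O(A^{|j|})$.

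\medskip\noindent\emph{Cubic order.} Let $\mu=0$ and $\theta=1-k^{-2}$. To leading order, $\hat r_0=-2(\gamma+2\theta)\rho$ and $\hat u_2=(\gamma+2\theta)\rho/\chi(2k)$. Hence
\[
g_\rho(0,k,0)=\frac{(\gamma+2\theta)\big(2\gamma+2\theta+2-\frac1{2k^2}\big)}{\chi(2k)}-4\gamma-5\theta-3c .
\]
At the base point this gives
\begin{equation}\label{LN}
g_\rho=(2\gamma+\tfrac32)y-4\gamma-3c=L,\qquad N:=g_{\rho k}=-15y^2+8y-\tfrac{22}3,
\end{equation}
with $L$ as in \eqref{LX}.

\medskip\noindent\emph{Quintic order.} Let $k=1$ and $\mu=\mu_1\rho+\mu_2\rho^2$. Then $\hat r_1=0$, $\hat r_2=\frac34\hat u_2$, $\hat r_3=\frac89\hat u_3$, $\chi(2)=\frac94$ and $\chi(3)=\frac{64}9$. Omitting higher-order terms, write
\[
\hat r_0=-2\gamma\rho+y_0\rho^2,\qquad \hat u_2=y\rho+y_2\rho^2,\qquad \hat u_3=y_3A^3 .
\]
The Fourier coefficients of $u^2$ and $u^3$ that we need are
\[
\begin{array}{c|cccc}
j&0&1&2&3\\\hline
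u^2&2\rho+2y^2\rho^2&2yA^3+2(y_2+yy_3)A^5&\rho+2y_3\rho^2&2yA^3\\
u^3&6y\rho^2&3A^3+(6y^2+3y_3)A^5&6y\rho^2&A^3
\end{array}
\]
The equations for $j=3,0,2$ in \eqref{modes} give
\begin{equation}\label{ys}
\begin{aligned}
y_3&=\tfrac9{64}\big[(2\gamma+\tfrac32)y-c\big],\\
y_0&=-(2\gamma+3)y^2+4\gamma+(6c-\tfrac32)y-2\mu_1,\\
y_2&=\tfrac49\big[(2\gamma+\tfrac{16}9)y_3-2\gamma(2y+1)-(6c-\tfrac32)y+\mu_1(1+y)\big].
\end{aligned}
\end{equation}
The equation for $j=1$ gives
\begin{equation}\label{Q}
\begin{gathered}
g=(\mu_1+L)\rho+(\mu_2+2\mu_1y+Q_{\mu_1})\rho^2+O(\rho^3),\\
Q_{\mu_1}=(2\gamma+\tfrac32)y_2+(2\gamma+\tfrac{59}{18})yy_3+2y_0-4\gamma y+(3-6c)y^2+(\tfrac89-3c)y_3 .
\end{gathered}
\end{equation}
In particular, $Q:=Q_0$ is the value of $\frac12g_{\rho\rho}$ at the base point.

The solutions with $g=0$ and small $A>0$ are rolls, since $u=2A\cos\xi+O(A^2)$ in $C^2$. The next lemma shows that there are no other small rolls. It is stated in the variables of \eqref{bruss}, and does not assume $\beta_T\le\beta_H$.

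\begin{lemma}\label{small}
Suppose a sequence of rolls, with $\beta\to\beta_*>0$, converges uniformly to $(a,\beta_*/a)$. Then $\beta_*\ge\beta_T$, and the wave numbers stay in a compact subset of $(0,\infty)$. If $\beta_*=\beta_T$, they converge to $k_0$.
\end{lemma}

\begin{proof}
Subtract the equilibrium $(a,\beta/a)$ from each roll and divide by the supremum norm. Translate so that this norm is attained at $0$. Every subsequence has a further subsequence converging in $C^2_{loc}$ to a nonzero bounded solution $w$ of the linearized steady equation at $\beta_*$. So the symbol is singular at some real wave number, and $\beta_*\ge\beta_T$.

The symbol is invertible at $k=0$, so $w$ is a trigonometric sum with no constant term. Its first component is not identically zero, because otherwise the first equation would force $w=0$. That component therefore changes sign infinitely often. Consequently a fixed interval contains two local maxima of $u_1$ for all late members of the subsequence, and the periods are bounded. They cannot tend to $0$, since $w$ is not constant.

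If $\beta_*=\beta_T$, the first component of $w$ is a translate of a multiple of $\cos k_0x$. The two maxima can then be chosen at a distance tending to $2\pi/k_0$. Any limit of the periods is thus at most $2\pi/k_0$. It is also a period of $w$, so it equals $2\pi/k_0$.
\end{proof}

\subsection{Solutions of arbitrary amplitude}\label{s:liouville}
In this subsection let $u=u_1/a-1$, $v=au_2/\beta-1$ and $Y=(1+u)(1+v)-1$, and measure length in units of $\sqrt{D_1}$. Steady states satisfy
\begin{equation}\label{steady}
u''=u-\beta(1+u)Y,\qquad v''=z^2(1+u)Y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{global}{\rm(a)}]
Let $\alpha=2z^2/\beta$ and $I=\alpha^2uu'+(2\alpha u+v)v'$. Differentiate and use \eqref{steady}. The terms in $u(1+u)Y$ cancel by the choice of $\alpha$. Since $(1+u)v=Y-u$, what remains is
\[
I'=(\alpha u'+v')^2+z^2\big(Y-\tfrac u2\big)^2+\big(\alpha^2-\tfrac{z^2}4\big)u^2 .
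\]
For $\beta\le4z$ we have $\alpha\ge z/2$, so $I'\ge0$.

Suppose first that $I'\equiv0$. Then $v=C-\alpha u$ for a constant $C$, and $Y=u/2$. This is a quadratic equation for $u$ with leading coefficient $-\alpha\neq0$. So the solution is constant, and \eqref{steady} gives $u=v=0$.

A general bounded solution has bounded derivatives of all orders, so $I$ has finite limits at $\pm\infty$. Any locally uniform limit of translates towards $\pm\infty$ is a solution with constant $I$, and is therefore zero. Thus $I(\pm\infty)=0$. By monotonicity $I\equiv0$, and the first case applies.
\end{proof}

\begin{corollary}\label{allsmall}
Let $z=1$. As $\beta\to4$, all positive periodic steady states converge uniformly to the constant state.
\end{corollary}

\begin{proof}
At a minimum of $u$, \eqref{steady} gives $1+u\ge(1+\beta)^{-1}$. At a maximum of $v$ we have $Y\le0$, and hence $v\le\beta$. Since $(u+\beta v)''=u$, we have $u\le0$ at a maximum of $u+\beta v$, and hence $u+\beta v\le\beta^2$. Together with $u,v>-1$, these bounds are uniform in the period.

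If the claim failed, translating and passing to a limit would produce a nonzero bounded solution of \eqref{steady} with $\beta=4$. This contradicts Theorem \ref{global}(a).
\end{proof}

\section{Stability of periodic solutions}\label{s:stab}

We return to the general system \eqref{rd}. Define $B(\sigma)$ by \eqref{bloch} with $\bar u=U(\cdot\,;A,k,p)$, whether or not $g=0$.

\subsection{The reduced spectral problem}
At the base point, the spectrum of $B(\sigma)$ is $\bigcup_j\Sp S(jk_0+\sigma,0)$. Near the base point, the operators $B(\sigma)$ have compact resolvent and are uniformly sectorial. We may therefore apply (T1)--(T2) and the continuity of finite systems of isolated eigenvalues \cite[IV.3]{K}.

Fix small discs about $0$ and, in the Turing--Hopf case, about $\pm i\Omega$. For each sufficiently small $\sigma_0>0$ there is a neighborhood of the base point in which the following holds. For $|\sigma|\le\sigma_0$, the operator $B(\sigma)$ has exactly two eigenvalues, counted with multiplicity, in the disc about $0$, and one simple eigenvalue in each other disc. All remaining spectrum, for all $|\sigma|\le k/2$, has real part at most a negative constant.

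By \eqref{iso}, for small $\lambda$, $\sigma$ and any $\zeta\in\C^2$ the problem
\begin{equation}\label{border}
(B(\sigma)-\lambda)w=\sJ h,\qquad \sC w=\zeta
\end{equation}
has a unique solution. Write $h=M(\lambda,\sigma)\zeta$. The $2\times2$ matrix $M$ is analytic in $\lambda$ and smooth in all variables, and $\lambda$ is an eigenvalue exactly when $\det M=0$.

We record three symmetries.
\begin{itemize}
\item Since $U$ is real and even, $B(\sigma)$ has real entries in the Fourier basis. So $M$ is real for real $\lambda$.
\item The shift $\xi\mapsto\xi+\pi$ shows that $M$ is even in $A$, and hence smooth in $\rho$.
\item The reflection $\xi\mapsto-\xi$ conjugates $B(\sigma)$ to $B(-\sigma)$ and exchanges the modes $\pm1$.
\end{itemize}
By the last of these, with $m_\pm=m_1\pm m_2$,
\begin{equation}\label{M}
M=\begin{pmatrix}m_1(\sigma)&m_2(\sigma)\\ m_2(-\sigma)&m_1(-\sigma)\end{pmatrix},\qquad
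\det M=\tfrac12\big[m_-(\sigma)m_+(-\sigma)+m_-(-\sigma)m_+(\sigma)\big].
\end{equation}
At $\rho=0$ we have $m_1=m(\lambda,k+\sigma,p)$ and $m_2=0$. We can thus define smooth functions by
\begin{equation}\label{deltaeta}
\delta=-\tfrac12\,\partial_\sigma^2m_-\big|_{\lambda=\sigma=0},\qquad \rho\,\eta=2\,\partial_\sigma m_2\big|_{\lambda=\sigma=0},
\end{equation}
and $\delta=-\frac12g_{kk}$ at $\rho=0$.

\begin{lemma}\label{ident}
For $A\neq0$ and $\lambda=0$,
\[
m_-(\sigma)=g+g_k\sigma-\delta\sigma^2+O(\sigma^3),\qquad m_+(\sigma)=g+2\rho g_\rho+(g_k+\rho\eta)\sigma+O(\sigma^2).
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{LS} in $A$, $\xi$ and $k$ gives
\begin{align*}
B(0)U_A&=(g+2\rho g_\rho)\,\sJ(1,1),&\sC U_A&=(1,1),\\
B(0)(-iU_\xi)&=Ag\,\sJ(1,-1),&\sC(-iU_\xi)&=(A,-A),\\
B(0)U_k+2kDU_{\xi\xi}&=Ag_k\,\sJ(1,1),&\sC U_k&=0 .
\end{align*}
The first line gives $m_+(0)$. Since $B(\sigma)=B(0)+2i\sigma kD\partial_\xi-\sigma^2D$, the other two lines give
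\[
B(\sigma)(-iU_\xi+\sigma U_k)=A\,\sJ(g+\sigma g_k,\,-g+\sigma g_k)+O(\sigma^2).
\]
Comparison with \eqref{border} for $\zeta=(A,-A)$ yields $m_-=g+g_k\sigma+O(\sigma^2)$. The remaining coefficients follow from \eqref{deltaeta} and $m_+=m_-+2m_2$.
\end{proof}

By \eqref{m}, $\det M(\lambda,0)=\nu^2\lambda^2$ at the base point. So $\det M$ has exactly two small zeros nearby. Their power sums are given by contour integrals and are therefore smooth. Hence
\begin{equation}\label{prep}
\det M(\lambda,\sigma)=\Theta(\lambda,\sigma)\big(\lambda^2+b_1(\sigma)\lambda+b_0(\sigma)\big),
\end{equation}
where $b_0$ and $b_1$ are real, smooth, and even in $\sigma$. The factor $\Theta$ is smooth by Cauchy's formula, and $\Theta(0,0)$ is real and close to $\nu_0^2$. Both the zeros and the eigenvalues in the disc number two, so their multiplicities agree.

\subsection{The co-periodic case $\sigma=0$}
From now on let $g=0$ and $\rho>0$. At $\sigma=0$ we have $\det M=m_-m_+$. Lemma \ref{ident} gives $m_-=0$ and $m_+=2\rho g_\rho$ at $\lambda=0$. Hence
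\begin{equation}\label{b10}
b_0(0)=0,\qquad \Theta(0,0)\,b_1(0)=2\rho g_\rho\,\partial_\lambda m_-\big|_{\lambda=\sigma=0}.
\end{equation}
By \eqref{m}, the last factor is close to $-\nu_0$. So the two small eigenvalues of $B(0)$ are $0$ and $-b_1(0)$, and the second has exactly the sign of $g_\rho$.

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{ident} and \eqref{M} give $\det M(0,\sigma)=E\sigma^2+O(\sigma^4)$. Thus $\frac12b_0''(0)=E/\Theta(0,0)$.

At the base point, the roots of the polynomial in \eqref{prep} are $\Lambda(k_0\pm\sigma,0)$. So there
\[
b_1=2d\sigma^2+O(\sigma^4),\qquad b_0=d^2\sigma^4+O(\sigma^6).
\]
By continuity, we may shrink $\sigma_0$ and then the neighborhood of the base point so that $b_1''\ge2d$ and $b_0''''\ge12d^2$ for $|\sigma|\le\sigma_0$. Since $b_0$ and $b_1$ are even, Taylor's formula gives
\begin{equation}\label{key}
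b_1(\sigma)\ge b_1(0)+d\sigma^2,\qquad b_0(\sigma)\ge\frac{E}{\Theta(0,0)}\,\sigma^2+\frac{d^2}2\sigma^4\qquad(|\sigma|\le\sigma_0).
\end{equation}

The roots of a real polynomial $\lambda^2+b_1\lambda+b_0$ lie in $\{\Re\lambda\le0\}$ if and only if $b_0,b_1\ge0$. If $g_\rho>0$, then $b_1(0)<0$. If $E<0$, then $b_0<0$ for small $\sigma\ne0$. In either case the pattern is unstable. If $g_\rho\le0$ and $E\ge0$, then \eqref{b10} and \eqref{key} give $b_0,b_1\ge0$ for all $|\sigma|\le\sigma_0$.

If both inequalities are strict, the zero eigenvalue of $B(0)$ is simple, and both roots satisfy
\[
\Re\lambda\le-\min(b_1/2,\ b_0/b_1)\le-\vartheta\sigma^2
\]
for some $\vartheta>0$. If $g_\rho=0$, the zero eigenvalue is double. If $g_\rho<0$ and $E=0$, one root is $O(\sigma^4)$. In these last two cases diffusive stability fails.

In the Turing--Hopf case, the simple eigenvalue $\lambda_H(\sigma)$ near $i\Omega$ is smooth, and it is even in $\sigma$ and in $A$. The eigenvalue near $-i\Omega$ is its complex conjugate. By (T2) and continuity, $\Re\lambda_H''\le-2\vartheta_1<0$ for $|\sigma|\le\sigma_0$, after shrinking again if necessary. Hence $\Re\lambda_H(\sigma)\le\frac12H-\vartheta_1\sigma^2$, with equality at $\sigma=0$. This gives the third condition, in both its weak and its strict form.
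\end{proof}

\subsection{Exchange of stability}\label{s:exchange}
\begin{proof}[Proof of Theorem \ref{exchange}]
At the base point, $g_\mu=\nu_0\Lambda_\mu>0$, $g_k=0$ and $g_{kk}<0$. So the equations $g=g_k=0$ determine smooth functions $k(\rho)$ and $\mu(\rho)$. Along this curve,
\[
g_\rho=-g_\mu\,\mu'(\rho),\qquad E=2\rho\,\delta\,g_\mu\,\mu'(\rho).
\]
The first assertion now follows from Theorem \ref{main}.

If there are no small patterns for $\mu\le0$, then $\mu(\rho)>0$ on some interval $(0,\rho_0]$. Given $0<\mu_*<\mu(\rho_0)$, let $\rho$ be the least solution of $\mu(\rho)=\mu_*$. Then $\mu'(\rho)\ge0$, and $\rho\to0$ as $\mu_*\to0$. By Sard's theorem, $\mu'(\rho)>0$ for almost every $\mu_*$. In the analytic case, take $\bv=e$. Then $\mu(\rho)$ is analytic and nonconstant, so $\mu'>0$ for all small $\rho>0$.
\end{proof}

\section{The stability diagram of the Brusselator}\label{s:diagram}

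Suppose stable rolls bifurcate at $\beta_*$. By Lemma \ref{small}, $\beta_*\ge\beta_T$, and a subsequence of the wave numbers converges to a positive limit. The Bloch operators then converge to those of the equilibrium, and an unstable isolated eigenvalue of the limit would persist. So the equilibrium is spectrally stable, which forces $\beta_*=\beta_T\le\beta_H$. By Lemma \ref{small} again, the rolls are those of Section \ref{s:coeff}.

Since $g_\mu=1$ at the base point, the equation $g=0$ determines $\mu$ as a smooth function of $(\rho,\kappa)$. From now on we regard $g_\rho$, $E$ and $H$ as functions of $(\rho,\kappa)$ on this surface. We write $O_j$ for $O\big((\rho+|\kappa|)^j\big)$. To prove Theorem \ref{diagram}, it remains to evaluate \eqref{crit}. We use the following lemma with $\Phi=E$ and with $\Phi=-H$.

\begin{lemma}\label{band}
Let $\Phi=\Phi_1\rho-\Phi_2\kappa^2+\Phi_3\kappa\rho+\Phi_4\rho^2+O_3$ be smooth, with $\Phi_2>0$. Consider $(\rho,\kappa)$ near $0$, with $\rho>0$.
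\begin{itemize}
\item[(i)] If $\Phi_1<0$, then $\Phi<0$.
\item[(ii)] If $\Phi_1>0$, then $\{\Phi\ge0\}$ is a band with edges $\kappa=\pm\sqrt{\Phi_1\rho/\Phi_2}+O(\rho)$.
\item[(iii)] If $\Phi_1=0$ and $-\Phi_2t^2+\Phi_3t+\Phi_4$ has real roots $t_-<t_+$, then $\{\Phi\ge0\}$ is a band with edges $\kappa=t_\pm\rho+O(\rho^2)$.
\end{itemize}
In {\rm(ii)} and {\rm(iii)}, $\Phi>0$ in the interior of the band.
\end{lemma}

\begin{proof}
In (i) we have $\Phi(0,\kappa)\le0$ and $\Phi_\rho<0$. In (ii) and (iii), apply the implicit function theorem to $\rho^{-1}\Phi(\rho,t\sqrt\rho)$ and to $\rho^{-2}\Phi(\rho,t\rho)$, respectively. This gives two zeros in $\kappa$, and $\Phi$ is strictly concave in $\kappa$.
\end{proof}

\subsection{The sideband coefficients}
The linearization of $F$ is $P\phi+R\psi$, where $(\phi,\psi)$ is the perturbation of $(u,r)$ and
\[
P=\mu+2(\gamma+\mu)u-3cu^2+2(1+u)r,\qquad R=2u+u^2 .
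\]
At $k=1$, with the notation of \eqref{ys} and omitting higher-order terms,
\begin{equation}\label{PR}
\begin{aligned}
\hat P_0&=\mu-(6c+4\gamma)\rho+\big(2y_0+(3-6c)y^2\big)\rho^2,&\quad\hat R_0&=2\rho+2y^2\rho^2,\\
\hat P_1&=2(\gamma+\mu)A+\big((\tfrac32-6c)y-4\gamma\big)A^3,&\hat R_1&=2A+2yA^3,\\
\hat P_2&=(L+4\gamma)\rho,&\hat R_2&=(2y+1)\rho .
\end{aligned}
\end{equation}

To find $\eta$, solve \eqref{border} with $\lambda=\mu=0$, $k=1$ and $\zeta=(0,1)$. Work modulo $O(\sigma^2)$ and to leading order in $A$. The second line of \eqref{norm} gives
\[
\hat\phi_{-1}=1,\qquad \hat\psi_{-1}=-2\sigma,\qquad \hat\phi_1=\hat\psi_1=\hat\phi_0=0 .
\]
Mode $0$ of the first line gives $\hat\psi_0=-\hat P_1-\hat R_1\hat\psi_{-1}=(4\sigma-2\gamma)A$. Mode $1$ then gives
\[
m_2=\hat P_2+\hat R_2\hat\psi_{-1}+\hat R_1\hat\psi_0=\big(L+(6-4y)\sigma\big)\rho .
\]
Therefore, at the base point,
\begin{equation}\label{eta}
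\delta=\tfrac12\chi''(1)=4,\qquad\eta=12-8y .
\end{equation}

\subsection{The case $\beta_T<\beta_H$}\label{s:pure}
If $L>0$, then $g_\rho>0$ and all small rolls are unstable. If $L<0$, then $g_\rho<0$, and \eqref{E} gives
\[
E=-8L\rho-64\kappa^2+O(|\kappa|\rho+\rho^2+|\kappa|^3).
\]
Lemma \ref{band}(ii) yields the first row of the table in Theorem \ref{diagram}.

Now let $z=z_\pm$, so that $L=0$. Then
\begin{equation}\label{deg}
\begin{aligned}
\mu&=4\kappa^2-N\kappa\rho-Q\rho^2+O_3,\qquad g_\rho=N\kappa+2Q\rho+O_2,\\
E&=-8\rho(N\kappa+2Q\rho)-(N\rho-8\kappa)\big((N+\eta)\rho-8\kappa\big)+O_3 .
\end{aligned}
\end{equation}
The relation $8z^2-21z+4=0$ gives $c=\frac14(11-3y)$ and $6y^2=7y+11$, with $y=\frac1{12}(7\mp\sqrt{313})$ at $z=z_\pm$. Also $\gamma=\frac94y$. Using these relations, \eqref{LN}--\eqref{Q} with $\mu_1=0$ reduce to
\[
y_3=\frac{9(15y+11)}{128},\qquad y_0=\frac{7y-187}8,\qquad y_2=\frac{935-7095y}{1152},
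\]
\[
Q=-\frac{39183y+163493}{1536},\qquad N=-\frac{19(3y+11)}6 .
\]
With $\kappa=t\rho$, we obtain the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&z=z_-&z=z_+\\\hline
y&2.05765&-0.89098\\
N&-54.381&-26.369\\
Q&-158.931&-83.712\\
\eta&-4.461&19.128\\
\lim E/\rho^2&-64t^2-470.74\,t-657.00&-64t^2-57.93\,t+1148.45\\
t_-,\ t_+&-5.483,\ -1.872&-4.713,\ 3.808\\
\max_{[t_-,t_+]}(Nt+2Q)&-19.7&-43.2
\end{array}
\]
Lemma \ref{band}(iii) applies to $E$, and the last line shows that $g_\rho<0$ throughout the band $\{E\ge0\}$. This proves Theorem \ref{diagram} when $\beta_T<\beta_H$.

\begin{proof}[Proof of Corollary \ref{below}]
At $z=z_-$ and $\kappa=0$ we have $\mu=-Q\rho^2+O(\rho^3)>0$, while $0\notin[t_-,t_+]$. So this branch is supercritical and unstable.

By \eqref{deg}, $\mu/\rho^2$ tends to about $-19.0$ on the left edge of the band and to about $71.1$ on the right edge. For every small $\rho$, the interior of the band therefore contains rolls with $\mu<0$ and with $\mu=0$.

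Finally, include $z$ among the parameters $p$, and fix $(\rho,\kappa)$ in the interior of the band with $\mu<0$. The strict inequalities $\mu<0$, $g_\rho<0$ and $E>0$ persist for nearby $z$.
\end{proof}

\subsection{The case $\beta_T=\beta_H$}
The functions $g$ and $E$ are computed at $\lambda=0$, so they do not depend on $\tau$. Section \ref{s:pure} therefore still describes the first two conditions in \eqref{crit}. It remains to compute $H$.

Here $z-\tau c=\tau=\Omega^{-2}$, with $\Omega^2=1+2/z$. The eigenfunction for $\lambda=\lambda_H(0)$ is even, and we normalize it by $\hat\phi_0=1$. Let $s_j=s(\lambda,jk)$ and $\Delta_j=\Delta(\lambda,jk)$, as in \eqref{sDelta}, and put $C_{jl}=\hat P_j+\hat R_js_l$. Then $\hat\psi_j=s_j\hat\phi_j$, and the eigenvalue equation reads
\begin{equation}\label{hopf}
\begin{aligned}
\Delta_0&=C_{00}+2C_{11}\hat\phi_1+2C_{22}\hat\phi_2+O(A^6),\\
\Delta_1\hat\phi_1&=C_{10}+(C_{01}+C_{21})\hat\phi_1+C_{12}\hat\phi_2+O(A^5),\\
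\Delta_2\hat\phi_2&=C_{20}+C_{11}\hat\phi_1+O(A^4).
\end{aligned}
\end{equation}
Moreover,
\[
\Delta_0=\lambda+\frac{\Omega^2}\lambda=2(\lambda-i\Omega)+\frac i\Omega(\lambda-i\Omega)^2+O(|\lambda-i\Omega|^3).
\]

For general $k$, the leading terms of $P$ are $\hat P_0=\mu-(6c+4\gamma+4\theta)\rho$ and $\hat P_1=2(\gamma+\theta)A$. Hence $H=\mu+\mathcal X(k)\rho+O\big((|\mu|+\rho)^2\big)$, where
\begin{equation}\label{Xk}
\mathcal X(k)=-6c-4\gamma-4\theta-2+8\,\Re\frac{(\gamma+\theta+s_0)(\gamma+\theta+s_1)}{\Delta_1}\bigg|_{\lambda=i\Omega}.
\end{equation}
At $k=1$ and $\lambda=i\Omega$ we have $s_0=i\Omega-1$, $s_1=1/s_0$ and $\Delta_1=i\Omega-s_1$. This gives
\[
\mathcal X(1)=-6c-4\gamma-2+8\,\frac{(\gamma-1)^2+\gamma\Omega^2(\Omega^2+1)}{\Omega^4+3\Omega^2+1}=X,
\]
with $X$ as in \eqref{LX}. On the surface $g=0$ we have $\mu=\chi(k)-(L+N\kappa)\rho+O(\rho^2+\kappa^2\rho)$. So, for some constant $H_2$,
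\begin{equation}\label{H}
H=-(L-X)\rho+4\kappa^2+\big(\mathcal X'(1)-N\big)\kappa\rho+H_2\rho^2+O_3 .
\end{equation}

We now combine \eqref{Pi} with Lemma \ref{band} for $\Phi=-H$.
\begin{itemize}
\item If $z_-\le z<z_H$, then $H>0$, and all small rolls are unstable.
\item If $z_H<z\le z_+$, then $\{H\le0\}$ is a band with edges $\pm\sqrt{(L-X)\rho/4}+O(\rho)$. For $z<z_+$, its intersection with $\{E\ge0\}$ gives the second row of the table. For $z=z_+$, it contains the band $\{E\ge0\}$ in its interior, which gives the fourth row.
\end{itemize}

Only $z=z_H$ remains, where the linear term of \eqref{H} vanishes. There $\gamma=1.6729$, $\Omega=2.2979$ and $y=0.7435$. At $\lambda=i\Omega$ and $k=1$,
\[
\begin{gathered}
s_0=-1+2.298i,\qquad s_1=-0.159-0.366i,\qquad s_2=0.730-0.188i,\\
\Delta_1=0.159+2.664i,\qquad \Delta_2=2.270+2.486i,\\
\partial_\lambda s_0=-1,\qquad\partial_\lambda s_1=-0.109+0.117i,\qquad \partial s_1/\partial(k^2)=1.109-0.117i .
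\end{gathered}
\]
Differentiating \eqref{Xk} gives $\mathcal X'(1)=18.230$, and \eqref{LN} gives $N=-9.677$.

To find $H_2$, set $k=1$ and impose $g=0$ in \eqref{ys}--\eqref{Q}. This gives
\[
\mu_1=-L=7.4905,\qquad y_3=0.3003,\qquad y_0=-6.3671,\qquad y_2=0.3765,\qquad\mu_2=7.5308 .
\]
So \eqref{PR} becomes
\[
\hat P_0=-8.005\rho-8.412\rho^2,\qquad \hat P_1=3.346A+2.859A^3,\qquad\hat P_2=-0.799\rho .
\]
Solving \eqref{hopf} at orders $A$, $A^2$ and $A^3$ in turn gives, up to higher-order terms,
\[
\begin{gathered}
\lambda=i\Omega-0.195i\,\rho,\qquad \hat\phi_2=(1.050+0.269i)\rho,\\
\hat\phi_1=(1.749-0.401i)A+(2.012+4.122i)A^3 .
\end{gathered}
\]
At order $\rho^2$, the quadratic term of $\Delta_0$ is purely imaginary. The real parts of the three terms on the right of the first line of \eqref{hopf} then give
\[
H_2=-9.517+27.143+2.385=20.011 .
\]

Thus
\[
H=4\kappa^2+27.91\,\kappa\rho+20.01\,\rho^2+O_3 .
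\]
The corresponding polynomial in $t=\kappa/\rho$ has the two real roots $-6.17$ and $-0.81$, so Lemma \ref{band}(iii) applies. The resulting band lies in the interior of $\{E\ge0\}$, because $L<0$. This gives the last row of the table and completes the proof of Theorem \ref{diagram}.\qed

\subsection{The case $z=1$}\label{s:z1}
\begin{proof}[Proof of Theorem \ref{global}{\rm(b)}]
By Corollary \ref{allsmall} and Lemma \ref{small}, for small $\eps$ every roll is one of those of Section \ref{s:coeff}. Here $y=0$, so at the base point
\[
L=-6,\qquad N=-\tfrac{22}3,\qquad\eta=12 .
\]
Also $\mu=\eps^2$ and $\chi(k)=16\eps^2\omega^2$. Since $g_\rho<0$, the equation $g=0$ has a positive root $\rho$ if and only if $\chi(k)<\mu$, that is, $|\omega|<\frac14$. This root is unique.

For such $\omega$, we have $\kappa=2\omega\eps+O(\eps^2)$ and $\rho=\frac16(\mu-\chi)+O(\eps^3)$. Furthermore,
\[
-\rho g_\rho=\mu-\chi+O(\eps^4),\qquad 2\delta=\chi''+O(\eps^2),\qquad g_k=-\chi'-\tfrac{22}3\rho+O(\eps^3).
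\]
Substituting in \eqref{E} gives
\[
E=\chi''(\mu-\chi)-(\chi')^2-\tfrac83\chi'\rho+O(\eps^4).
\]
Now $\chi'=8\kappa+O(\kappa^2)$, $\chi''=8-24\kappa+O(\kappa^2)$ and $(\chi')^2=16\chi(1-2\kappa)+O(\kappa^4)$. Hence
\[
\eps^{-2}E=8(1-48\omega^2)+2\omega\eps\Big[512\,\omega^2-\tfrac{248}9(1-16\omega^2)\Big]+O(\eps^2).
\]
This function is smooth in $(\eps,\omega)$. At $\eps=0$ it has the simple zeros $\omega=\pm1/(4\sqrt3)$, where the bracket equals $-\frac{208}{27}$. The implicit function theorem gives the stated $\omega_\pm(\eps)$. For $|\omega|<\frac14$, $E$ is positive exactly between these two values and negative outside them. Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
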